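# A sharp Dvoretzky–Kiefer–Wolfowitz inequality for the Dirichlet process

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Dirichlet process with concentration $\alpha>0$ and base distribution function $H$ is a random distribution function $G$ with mean $H$. It arises as the posterior in the Bayesian bootstrap and as the spectral measure of a random unit vector. We prove that, for every $\alpha>0$, every $H$ and every $t\in(0,1)$,
$$\mathbb P\Big[\sup_x|G(x)-H(x)|>t\Big]\le 2(1-t)e^{-2\alpha t^2}\le 2e^{-2(\alpha+1)t^2}.$$
This is the counterpart of Massart's inequality for empirical distribution functions. The leading constant and the constant in the exponent are best possible, and so is the factor $1-t$ in the one-sided version. The proof compares two gamma bridges and gives a nearly matching lower bound as well.

## 1 Introduction

Given $\alpha>0$ and a distribution function $H$ on $\mathbb R$, the Dirichlet process $\mathrm{DP}(\alpha,H)$ is the law of a random probability measure $G$ such that
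$$(G(B_1),\dots,G(B_n))\sim\operatorname{Dirichlet}(\alpha H(B_1),\dots,\alpha H(B_n))$$
for every Borel partition $B_1,\dots,B_n$ of $\mathbb R$ (Ferguson, 1973). We identify measures with their distribution functions throughout.

In Bayesian statistics, a Dirichlet process prior leads to a Dirichlet process posterior. A limiting case is the Bayesian bootstrap (Rubin, 1981). A credible band for the unknown distribution function therefore requires a tail bound for the Kolmogorov–Smirnov distance
$$d_{\rm KS}(G,H):=\sup_x|G(x)-H(x)|.$$
The same distance is the sampling error when the eigenvalue distribution of a matrix is estimated from a random unit vector.

For the empirical distribution function $F_n$ of $n$ independent samples from $F$, Dvoretzky, Kiefer & Wolfowitz (1956) showed that $\mathbb P[d_{\rm KS}(F_n,F)>t]\le Ce^{-2nt^2}$. Massart (1990) obtained the optimal constant $C=2$, conjectured by Birnbaum & McCarty (1958). The Dirichlet process has the same Brownian limit as $F_n$, which raises the question of whether it obeys the same inequality at every finite $\alpha$. To our knowledge this question has not been answered, although we do not know of it as a formally stated conjecture. We answer it affirmatively.

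### 1.1 The gamma bridge

Let $(\gamma(s))_{s\ge0}$ be the standard gamma process. It has stationary independent increments, and $\gamma(s)$ has density
$$g(s,x):=\frac{x^{s-1}e^{-x}}{\Gamma(s)},\qquad x>0.$$
We set $g(s,x)=0$ for $x\le0$.

The gamma bridge is $D(u):=\gamma(\alpha u)/\gamma(\alpha)$ for $0\le u\le1$, and $G=D\circ H$ has law $\mathrm{DP}(\alpha,H)$ (Ferguson, 1973). Define
$$p(\alpha,t):=\mathbb P\Big[\sup_{0\le u\le1}\,(u-D(u))>t\Big].$$
Reversing time shows that $\sup_u(D(u)-u)$ has the same law as $\sup_u(u-D(u))$. Hence, for $t>0$,
$$\mathbb P\Big[\sup_x\,\pm(G(x)-H(x))>t\Big]\le p(\alpha,t) \tag{1}$$
for either sign, with equality when $H$ is continuous.

### 1.2 Discussion of results

Our main result is the upper bound in
$$(1-t)\exp\Big(-\frac{2\alpha t^2+t}{1-t}\Big)\;\le\;p(\alpha,t)\;\le\;(1-t)\exp(-2\alpha t^2).$$
It becomes an equality in two opposite limits: when $\alpha\to0$ with $t$ fixed, and when $\alpha\to\infty$ with $\alpha t^2$ fixed.

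For a Brownian bridge, the crossing probability is found by reflecting the endpoint across the barrier. The gamma process has no such symmetry. We compare it instead with a second bridge, whose endpoint lies beyond the barrier and is also shifted in time. For a suitable shift, the likelihood ratio of the two bridges is monotone along the barrier. The crossing probability is then bounded by an explicit ratio of gamma functions.

### 1.3 Related work

For fixed $x$, the variable $G(x)$ has a beta distribution. Marchal & Arbel (2017), proving a conjecture of Elder (2016), showed that it is sub-Gaussian with variance proxy $1/(4(\alpha+1))$. This gives
$$\mathbb P[|G(x)-H(x)|>t]\le2e^{-2(\alpha+1)t^2}.$$
Our theorem shows that the supremum over $x$ can be inserted in this tail bound at no cost. Perrault et al. (2024) bound the cumulant generating function of $\int f\,dG$ for a single function $f$.

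Chen, Trogdon & Ubaru (2021, Theorem 2) combine the pointwise estimate with a union bound. For one random unit vector in $\mathbb R^n$, which corresponds to $\alpha=n/2$, they obtain the uniform bound $2ne^{-(n+2)t^2}$. We remove the factor $n$.

When $\alpha\ge2$ is an integer, the values $D(i/\alpha)$ for $0<i<\alpha$ are uniform order statistics. The one-sided inequality for empirical distribution functions (Massart, 1990; Reeve, 2024) then gives
$$p(\alpha,t)\le\exp\big(-2(\alpha-1)(t-1/\alpha)^2\big),\qquad t>1/\alpha.$$
This has the right leading exponent. It is always larger than our bound, by a factor tending to $e^{4t+2t^2}/(1-t)$ as $\alpha\to\infty$.

Lo (1987) established the asymptotic validity of Kolmogorov–Smirnov bands for the Bayesian bootstrap. An exact integral for $p(\alpha,t)$ follows from the ballot theorem (Takács, 1967), but we do not use it.

The change of measure in Section 2 is standard for Markov bridges (Fitzsimmons, Pitman & Yor, 1993; Émery & Yor, 2004). Reeve (2024) used a martingale argument to reprove Massart's inequality. Shifts by one third of the deviation, which appear in Proposition 1, also occur in Massart's original proof.

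### 1.4 Preliminaries

Throughout, $\alpha>0$, $t\in(0,1)$, $a:=\alpha t$ and $c:=5/8$. With $\psi=\Gamma'/\Gamma$, we write
$$h_b(z):=\psi(z+b+1)-\psi(z+1).$$
The following estimate is proved in Supplement A.

**Lemma 1.** *For $z>0$ and $b\ge0$,*
$$\log\Big(1+\frac b{z+c}\Big)\le h_b(z)\le\log\Big(1+\frac bz\Big).$$

## 2 First passage of gamma bridges

For $\ell,x>0$, let $\mathbb P_{\ell,x}$ be the law of the path $s\mapsto x\gamma(s)/\gamma(\ell)$ on $[0,\ell]$. This is the gamma process conditioned on $\gamma(\ell)=x$. The Dirichlet density of its increments shows that, on events determined by the path up to a time $s<\ell$, it has density
$$M_s=\frac{g(\ell-s,\,x-\gamma(s))}{g(\ell,x)}$$
with respect to the unconditioned law $\mathbb P$. In particular, $(M_s)_{s<\ell}$ is a right-continuous $\mathbb P$-martingale.

Consider the stopping time
$$\sigma:=\inf\{s\ge0:\ s-\gamma(s)>a\}.$$
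Since $\gamma\ge0$, we have $\sigma\ge a$. Since $s-\gamma(s)$ has no upward jumps, $\gamma(\sigma)=\sigma-a$ whenever $\sigma$ is finite.

Optional stopping gives $\mathbb P_{\ell,x}[\sigma\le s]=\mathbb E[M_\sigma;\sigma\le s]$ for $s<\ell$. Letting $s\uparrow\ell$, we obtain
$$\mathbb P_{\ell,x}[\sigma<\ell]=\frac{\mathbb E\big[g(\ell-\sigma,\,x-\sigma+a);\ \sigma<\ell\big]}{g(\ell,x)}. \tag{2}$$

*Remark 1.* The expectation in (2) is taken under the same law for all $\ell$ and $x$. Two bridges can therefore be compared without knowing the distribution of $\sigma$.

## 3 Results

**Theorem 1.** *Let $G\sim\mathrm{DP}(\alpha,H)$, where $\alpha>0$ and $H$ is any distribution function. For every $t\in(0,1)$ and either sign,*
$$\mathbb P\Big[\sup_x\,\pm(G(x)-H(x))>t\Big]\le p(\alpha,t)\le(1-t)e^{-2\alpha t^2}.$$
*Consequently,*
$$\mathbb P[d_{\rm KS}(G,H)>t]\le2(1-t)e^{-2\alpha t^2}\le2e^{-2(\alpha+1)t^2}.$$

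The proof rests on a monotonicity property of the ratio
$$R_{b,m}(T):=\frac{g(T,\,T+a)}{g(T+b+1,\,T+m)},\qquad T>0.$$

**Proposition 1.** *Let*
$$\theta:=\max\Big\{0,\ \frac{5t(2+t)}{12}-\frac{at^2}3\Big\},\qquad b:=\frac{4a}3+\theta,\qquad m:=\frac a3.$$
*Then $R_{b,m}$ is nondecreasing on $(0,\alpha-a]$.*

The constants in Theorem 1 cannot be improved.

**Theorem 2.** *Let $H$ be continuous.*

1. *For all $\alpha>0$ and $t\in(0,1)$,*
$$p(\alpha,t)\ge(1-t)\exp\Big(-\frac{2\alpha t^2+t}{1-t}\Big).$$
2. *For every $t\in(0,1)$, $\ \sup_{\alpha>0}e^{2\alpha t^2}p(\alpha,t)=1-t$.*
3. *Suppose that $\mathbb P[d_{\rm KS}(G,H)>t]\le Ce^{-\kappa\alpha t^2}$ for all $\alpha$ and $t$. Then $\kappa\le2$, and if $\kappa=2$ then $C\ge2$.*

We record three consequences of Theorem 1.

**Corollary 1.** *Let $(W_1,\dots,W_n)\sim\operatorname{Dirichlet}(\alpha_1,\dots,\alpha_n)$ and $\alpha=\sum_i\alpha_i$. Then*
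$$\mathbb P\Big[\max_{j\le n}\Big|\sum_{i\le j}\Big(W_i-\frac{\alpha_i}\alpha\Big)\Big|>t\Big]\le2(1-t)e^{-2\alpha t^2}.$$

**Corollary 2.** *Let $\eta\in(0,1)$. Take the prior $\mathrm{DP}(\alpha_0,H_0)$ and any $n\ge1$ observations, with empirical distribution function $F_n$. Then the band*
$$\frac{\alpha_0H_0+nF_n}{\alpha_0+n}\ \pm\ \sqrt{\frac{\log(2/\eta)}{2(\alpha_0+n+1)}}$$
*has posterior probability at least $1-\eta$. The same holds for the Bayesian bootstrap, with $\alpha_0=0$.*

**Corollary 3.** *Let $A$ be a real symmetric $n\times n$ matrix, and let $\Pi(x)$ be its spectral projector for $(-\infty,x]$. Let $V$ be uniform on the Frobenius unit sphere of $\mathbb R^{n\times k}$. Then*
$$\mathbb P\Big[\sup_x\big|\operatorname{tr}(V^{\mathsf T}\Pi(x)V)-n^{-1}\operatorname{tr}\Pi(x)\big|>t\Big]\le2e^{-(nk+2)t^2}.$$

## 4 Analysis and proofs

### 4.1 Comparison of two bridges

For $0\le m\le b$, define
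$$Q(b,m):=(1-t)\Big(1-t+\frac m\alpha\Big)^{a}\exp\Big(-\int_{\alpha-a}^{\alpha}h_b(z)\,dz\Big).$$

**Lemma 2.** *Let $0\le m\le b$.*

1. *If $R_{b,m}$ is nondecreasing on $(0,\alpha-a]$, then $p(\alpha,t)\le Q(b,m)$.*
2. *If $R_{b,0}$ is nonincreasing on $(0,\alpha-a]$, then $p(\alpha,t)\ge Q(b,0)$.*

*Proof.* Put $T=\alpha-\sigma$, so that $T\le\alpha-a$. Rescaling time and space by $\alpha$ gives $p(\alpha,t)=\mathbb P_{\alpha,\alpha}[\sigma<\alpha]$. By (2),
$$p(\alpha,t)=\frac{\mathbb E\big[R_{b,m}(T)\,g(T+b+1,T+m);\ T>0\big]}{g(\alpha,\alpha)}. \tag{3}$$

For the second bridge, take $\ell=\alpha+b+1$ and $x=\alpha-a+m$. Then $\ell-x>a$. Under $\mathbb P_{\ell,x}$ we have $s-\gamma(s)\ge s-x>a$ for $s$ close to $\ell$, so $\sigma<\ell$ almost surely. Thus (2) gives
$$g(\ell,x)=\mathbb E\big[g(T+b+1,T+m);\ T>-m\big]\ge\mathbb E\big[g(T+b+1,T+m);\ T>0\big], \tag{4}$$
with equality if $m=0$.

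Replace $R_{b,m}(T)$ in (3) by $R_{b,m}(\alpha-a)$ and apply (4). This bounds $p(\alpha,t)$, from above in case 1 and from below in case 2, by
$$
\begin{aligned}
R_{b,m}(\alpha-a)\frac{g(\ell,x)}{g(\alpha,\alpha)}
&=\frac{g(\alpha-a,\alpha)}{g(\alpha,\alpha)}\cdot\frac{g(\ell,x)}{g(\ell-a,x)}\\
&=(1-t)\Big(\frac x\alpha\Big)^a\frac{\Gamma(\alpha+1)\,\Gamma(\alpha-a+b+1)}{\Gamma(\alpha-a+1)\,\Gamma(\alpha+b+1)}.
\end{aligned}
$$
The last expression equals $Q(b,m)$. ∎

### 4.2 Monotonicity of the likelihood ratio

Differentiating and using $\psi(T+1)=\psi(T)+1/T$, we find
$$(\log R_{b,m})'(T)=\log\frac{T+a}{T+m}-\frac{a+1}{T+a}-\frac{b-m}{T+m}+\frac1T+h_b(T). \tag{5}$$
We need three elementary inequalities, proved in Supplement A.

**Lemma 3.** *For $t\in(0,1)$, let*
$$\rho_0=\frac{3(1-t)}{3-2t},\qquad w_0=\frac16+\frac t3,\qquad w_1=\frac{5t(2+t)}{12}\rho_0.$$
*Then*
$$w_1<t,\qquad w_1-w_0<\frac{\rho_0t^2}3,\qquad w_1-w_0<\frac34(t-w_1).$$

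*Proof of Proposition 1.* Fix $0<T\le\alpha-a$ and put $Z=T+b+c$. By (5) and Lemma 1,
$$(\log R_{b,m})'(T)\ge E_1+E_2,$$
where
$$
\begin{aligned}
E_1&=\log\frac{(T+a)(T+4a/3)}{T(T+a/3)}-\frac a{T+a}-\frac a{T+a/3},\\
E_2&=\frac a{T(T+a)}-\frac\theta{T+a/3}+\log\frac{TZ}{(T+c)(T+4a/3)}.
\end{aligned}
$$
We show that both terms are nonnegative.

In the variable $v=3T/a+2>2$,
$$E_1=\log\frac{(v+1)(v+2)}{(v-1)(v-2)}-\frac3{v+1}-\frac3{v-1},\qquad
\frac{dE_1}{dv}=-\frac{36}{(v^2-1)^2(v^2-4)}.$$
Hence $E_1$ decreases to its limit $0$ as $v\to\infty$, and so $E_1\ge0$.

For $E_2$, put $r=a/(T+a)$ and $\rho=T/(T+a/3)$. We use $\log y\ge1-1/y$ together with
$$TZ-(T+c)(T+4a/3)=\theta T-\frac{5a}6.$$
This gives
$$TZ\,E_2\ge Z(r-\theta\rho)+\theta T-\frac{5a}6.$$
Since $Zr=a+ar/3+(\theta+c)r$ and $Z\rho=T+a\rho+(\theta+c)\rho$, the right side equals
$$a\Big(\frac16+\frac r3-\theta\rho\Big)+(\theta+c)(r-\theta\rho).$$
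The restriction $T\le\alpha-a$ implies $r\ge t$ and $\rho\le\rho_0$. With $w=\theta\rho_0$, it therefore suffices to prove
$$a(w-w_0)\le(\theta+c)(t-w). \tag{6}$$

By the definition of $\theta$ and Lemma 3, we have $w\le w_1<t$. So (6) holds if $w\le w_0$.

Suppose instead that $w>w_0$. Then $\theta\ge w>1/6$, which gives $\theta+c>3/4$. As $\theta>0$, we also have $w=w_1-a\rho_0t^2/3$. By Lemma 3,
$$\frac{a\rho_0t^2}3<w_1-w_0<\frac{\rho_0t^2}3,$$
so $a<1$. The last inequality of Lemma 3 now gives
$$a(w-w_0)\le w_1-w_0<\frac34(t-w_1)\le(\theta+c)(t-w).$$
This proves (6). ∎

### 4.3 Remaining proofs

*Proof of Theorem 1.* Take $b$ and $m$ from Proposition 1. Lemma 2 gives $p(\alpha,t)\le Q(b,m)$. The definition of $\theta$ ensures that
$$b\ge\frac{4a}3-\frac{at^2}3+\frac{5t(2+t)}{12}=\Big(\alpha-\frac a2+c\Big)\Big(\frac{4t}3+\frac{2t^2}3\Big).$$
The function $z\mapsto\log(1+b/(z+c))$ is convex. By Lemma 1 and Jensen's inequality,
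$$\int_{\alpha-a}^\alpha h_b(z)\,dz\ge a\log\Big(1+\frac b{\alpha-a/2+c}\Big)\ge a\log\Big(1+\frac{4t}3+\frac{2t^2}3\Big).$$
Therefore
$$p(\alpha,t)\le(1-t)\left(\frac{1-2t/3}{1+4t/3+2t^2/3}\right)^{\alpha t}.$$
The fraction is at most $e^{-2t}$, because
$$\Big(1-\frac{2t}3\Big)e^{2t}=\sum_{j\ge0}\Big(1-\frac j3\Big)\frac{(2t)^j}{j!}\le1+\frac{4t}3+\frac{2t^2}3.$$
With (1), this proves the one-sided bounds. Adding them gives the two-sided bound.

Finally, $-\log(1-t)-2t^2$ vanishes at $0$ and has derivative $(1-2t)^2/(1-t)\ge0$. Hence $1-t\le e^{-2t^2}$. ∎

*Proof of Theorem 2.* Take $m=0$ and $b=a+1$. Lemma 1 gives
$$h_b(T)\le\log\Big(1+\frac{a+1}T\Big)\le\log\Big(1+\frac aT\Big)+\frac1{T+a}.$$
Substituting in (5),
$$(\log R_{b,0})'(T)\le2\log\Big(1+\frac aT\Big)-\frac a{T+a}-\frac aT\le0.$$
The last step holds because the trapezoidal rule overestimates $\int_T^{T+a}dz/z$. By Lemma 2,
$$p(\alpha,t)\ge(1-t)^{1+a}\exp\Big(-\int_{\alpha-a}^\alpha h_{a+1}(z)\,dz\Big). \tag{7}$$

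By Lemma 1, the integral is at most $a(a+1)/(\alpha-a)=(a+1)t/(1-t)$. Also $(1-t)^a\ge\exp(-at/(1-t))$. This proves part 1.

As $\alpha\to0$, the integrand in (7) stays bounded and the length of the interval tends to zero. The right side of (7) thus tends to $1-t$. Together with Theorem 1, this proves part 2.

For part 3, apply Donsker's theorem to the gamma process. Since $\gamma(\alpha)/\alpha\to1$, the process $\sqrt\alpha\,(D(u)-u)$ converges weakly to a Brownian bridge as $\alpha\to\infty$. Kolmogorov's formula then gives, for $\lambda>0$,
$$\mathbb P\big[d_{\rm KS}(G,H)>\lambda/\sqrt\alpha\big]\longrightarrow2\sum_{j\ge1}(-1)^{j-1}e^{-2j^2\lambda^2}.$$
By assumption this limit is at most $Ce^{-\kappa\lambda^2}$. It is asymptotic to $2e^{-2\lambda^2}$ as $\lambda\to\infty$, and the claim follows. ∎

*Proof of Corollaries 1–3.* For Corollary 1, apply Theorem 1 with $H$ placing mass $\alpha_i/\alpha$ at the point $i$.

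For Corollary 2, the posterior is a Dirichlet process with concentration $\alpha_0+n$, whose base distribution is the center of the band (Ferguson, 1973). The Bayesian bootstrap is $\mathrm{DP}(n,F_n)$. Theorem 1 applies when the half-width is less than $1$, and otherwise there is nothing to prove.

For Corollary 3, let $u_1,\dots,u_n$ be orthonormal eigenvectors of $A$, ordered by increasing eigenvalue. Write $V$ as a standard Gaussian matrix divided by its Frobenius norm. The weights $\|V^{\mathsf T}u_i\|^2$ are then independent $\chi^2_k$ variables divided by their sum. Their law is $\operatorname{Dirichlet}(k/2,\dots,k/2)$. Apply Corollary 1 with $\alpha=nk/2$, and use $1-t\le e^{-2t^2}$. ∎

## 5 Examples and discussion

Consider the band $F_n\pm\sqrt{\log(2/\eta)/(2n)}$. By Massart's inequality, it covers the true distribution function with probability at least $1-\eta$. By Corollary 2, it also has Bayesian bootstrap probability at least $1-\eta$. The same band is thus valid in both senses at every sample size, and the Bayesian guarantee holds for every data set, including those with ties.

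Next, take one random unit vector in dimension $n=10^6$, and $\eta=0.05$. The bound $2ne^{-(n+2)t^2}$ guarantees a Kolmogorov–Smirnov error of about $4.18\times10^{-3}$. Corollary 3 guarantees about $1.92\times10^{-3}$. To the digits shown, the latter agrees with the value $1.358/\sqrt{n/2}$ given by Kolmogorov's limit law.

## 6 Outlook

Theorems 1 and 2 determine the optimal constants in a Gaussian tail bound for the Dirichlet process. They do not give the exact exponential rate when $t$ is fixed and $\alpha\to\infty$. Other choices of $b$ and $m$ in Lemma 2 may give sharper bounds in that regime.

The comparison in Section 4.1 uses only transition densities and the absence of jumps across the barrier. It is therefore available for bridges of other subordinators, where the task is to find an endpoint for which the likelihood ratio is monotone.

## Supplement A: Omitted proofs

*Proof of Lemma 1.* For $y>0$ and $c=5/8$,
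$$(y+c)(y+c+1)-(y+1)^2=\frac y4+\frac1{64}>0.$$
It follows that
$$\frac1{y+c}-\frac1{y+c+1}\le\frac1{(y+1)^2}\le\frac1y-\frac1{y+1}.$$
Sum over $y=z,z+1,\dots$ and use $\psi'(z+1)=\sum_{j\ge1}(z+j)^{-2}$. This gives
$$\frac1{z+c}\le\psi'(z+1)\le\frac1z.$$
Integrating from $z$ to $z+b$ proves the lemma. ∎

*Proof of Lemma 3.* Direct expansion gives
$$
\begin{aligned}
4(3-2t)(t-w_1)&=t(5t^2-3t+2),\\
12(3-2t)\big(\rho_0t^2/3-w_1+w_0\big)&=3t^3+19t^2-22t+6,\\
12(3-2t)\big(3(t-w_1)-4(w_1-w_0)\big)&=105t^3+t^2-70t+24.
\end{aligned}
$$
The first right side is positive because its quadratic factor has negative discriminant.

The second equals $3t(t-\tfrac12)^2+(22t^2-\tfrac{91}4t+6)$. It is positive because $(91/4)^2<4\cdot22\cdot6$.

The third is positive because, by the arithmetic–geometric mean inequality,
$$105t^3+12+12\ge3(105\cdot144)^{1/3}\,t>72t.\qquad∎$$
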